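\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{Two-Parameter Driving of Crystal Surfaces: Prescribed Slopes and Wavelengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the step model of a periodically driven vicinal surface for arbitrary amplitude and waveform. We obtain the mass flux and the growth rate of every meandering and bunching mode, including line tension and step repulsion. If the Ehrlich-Schwoebel length follows the equilibrium adatom concentration monotonically, no waveform can reverse the flux. If the two are modulated independently, a surface which is stable according to its flux can meander at a wavelength set by the driving frequency. We prove that these two controls can produce any slope dependence of the flux, up to a scale factor and with any accuracy. For weak enough line tension and repulsion, they can also confine the instability to any prescribed bands of wavelengths, with neighboring steps in phase or in antiphase.
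\end{abstract}
\maketitle

A self-organized surface is useful to the extent that its length scales can be chosen. Growth instabilities \cite{rmp} offer few adjustable quantities, essentially the deposition rate, the temperature and the miscut. A periodic excitation offers an entire waveform. In this letter we determine how much of this freedom is passed on to the surface. We find that two independently modulated parameters are enough to choose slopes and wavelengths.

The rectification of periodic forcing is a classical subject. Cyclic changes of a potential pump particles \cite{parrondo}, pumped currents obey exact formulas and no-pumping theorems \cite{pump}, and current reversals can be placed at chosen parameter values \cite{reimann}. On crystal surfaces, Der\'enyi {\it et al.} \cite{derenyi} showed that the Ehrlich-Schwoebel (ES) barrier rectifies ac electromigration.

Pierre-Louis and Haftel (PH) \cite{ph} showed that it also rectifies oscillations of the step parameters. They calculated the flux at second order for in-phase sinusoids, and at finite amplitude for slow square waves. They inferred stability from this flux, as is customary in growth \cite{kps,sp}, and predicted meandering, bunching, flux inversion and a selected slope. They left open the wavelength of the instabilities. We know of no later analysis of this problem at finite wavenumber.

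We first obtain the flux for any driving, and a sign rule for driving by one parameter. We then derive the complete linear spectrum, which contains an instability that the flux does not detect. Finally, we prove that slopes and wavelengths can be prescribed.

We consider isotropic, impermeable steps, without deposition, desorption or nucleation. They lie at $x=n\ell+\zeta_n(y,t)$, with $x$ pointing downhill, and the slope is $m=1/\ell$. Let $u_\pm$ be the adatom concentration on the low ($+$) and high ($-$) sides of a step, and $f_\pm=\partial_\perp c$ its derivative along the normal pointing into the terrace. For a small perturbation $\zeta_n=\zeta e^{iqy+in\phi}$, the step model \cite{bcf,schwoebel} reads
\begin{align}
&\partial_tc=D\nabla^2c,\qquad V=\Omega D(f_++f_-),\nonumber\\
&u_\pm-d_\pm f_\pm=c_{eq}+E\zeta_n ,
\label{model}
\end{align}
where $V$ is the step velocity, $\Omega$ the atomic area, and $d_\pm$ the attachment lengths. The term
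\begin{equation}
E=gq^2+2A(1-\cos\phi),\qquad g,A\geq0,
\end{equation}
accounts for line tension ($g=\Gamma c_{eq}$, with $\Gamma$ the capillary length) and for repulsion between neighboring steps. All coefficients are smooth and periodic in time, and $D$, $c_{eq}$, $d_\pm$ are positive.

Like PH, we work at leading order in $\Omega c_{eq}\ll1$. The concentration is then the periodic solution for frozen steps, and the growth rate of a mode is its mean velocity divided by its amplitude. The word ``exact'' refers to this model. We use $\tau=\int D\,dt$ as time variable, with dots for $\tau$ derivatives and brackets for $\tau$ averages. The time average of $DX$ is $\bar D\av{X}$, where $\bar D$ is the time average of $D$. Oscillations of $D$ play no other role.

A qualitative picture may help. During a cycle of frequency $\omega$, a step emits and recaptures atoms within a layer of thickness $(\bar D/\omega)^{1/2}$. If the barrier is correlated with the direction of this exchange, the mean concentration at the step departs from equilibrium, and a flux results. Bending the step changes the amplitude and the phase of the exchange. The departure thus depends on curvature, like the Gibbs-Thomson effect, but it can have either sign.

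Let us now solve the problem on a terrace $0<x<\ell$. We collect its $+$ edge ($x=0$) and its $-$ edge ($x=\ell$) into two-component vectors. Vectors are multiplied componentwise unless a dot or a dagger is shown, and $\mathbf 1=(1,1)$. First take constant lengths $d_0=(d_{0+},d_{0-})$ and a boundary condition $u-d_0f=e$, with $e\propto e^{iw\tau+iqy}$. Then $c''=zc$ with $z=q^2+iw$, and $f=-M(z)e$, where
\begin{align}
M(z)&=\frac1\Delta
\begin{pmatrix}\ch+\lambda d_{0-}\sh&-1\\-1&\ch+\lambda d_{0+}\sh\end{pmatrix},\nonumber\\
\Delta(z)&=(1+zd_{0+}d_{0-})\,\sh/\lambda+(d_{0+}+d_{0-})\,\ch .
\label{M}
\end{align}
Here $\lambda=\sqrt z$, $\ch=\cosh\lambda\ell$ and $\sh=\sinh\lambda\ell$. We set $L=\Delta(0)=\ell+d_{0+}+d_{0-}$ and $\psi(z)=M(z)\mathbf 1$. Integration by parts gives
\[
\int(|c'|^2+q^2|c|^2)\,dx=-\re e^\dagger f-f^\dagger d_0f ,
\]
so that $|d_0^{1/2}f|\leq|d_0^{-1/2}e|$.

Let $\M^0_q$ be the operator which multiplies each harmonic of a periodic function by $M(q^2+iw)$. For oscillating lengths $d=d_0+\tilde d(\tau)$ we have $f=-\M_q^0(e+\tilde df)$. Hence
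\begin{equation}
f=-\M_qe,\qquad \M_q=\sum_{j\geq0}(-\M^0_q\tilde d)^j\M_q^0 .
\label{series}
\end{equation}
By the above inequality, the $j$th term of $d_0^{1/2}\M_qd_0^{1/2}$ has mean-square norm at most $r^j$, with $r=\max|\tilde d_\pm|/d_{0\pm}$, uniformly in $q$ and $\ell$. Placing $d_{0\pm}$ in the middle of the range of $d_\pm$ gives $r<1$. The series thus converges for {\it every} driving.

For straight equidistant steps, $f=-\M_0c_{eq}\mathbf 1$. The mean flux of atoms, counted positive uphill, is $J=\bar D\av{f_+}=-\bar D\av{f_-}$. Averaging the boundary condition gives $\av f=-M(0)\av{\tilde df}$, that is
\begin{equation}
J=\frac{\bar D}{L}\av{\tilde d_-f_--\tilde d_+f_+}.
\label{J}
\end{equation}
Equations (\ref{series}) and (\ref{J}) give the exact flux. Write the harmonics of $c_{eq}$ and $d_\pm$ as $\re[\hat c\,e^{iw\tau}]$ and $\re[\hat d_\pm e^{iw\tau}]$, with $w>0$, and let $s_\pm=\hat d_\pm^{\,*}\hat c$. The first term of the series is
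\begin{equation}
J_2=\frac{\bar D}{2L}\sum_w\re[s_+\psi_+(iw)-s_-\psi_-(iw)].
\label{J2}
\end{equation}
For one harmonic and real $s_\pm$, $\Omega J_2$ is Eq.~(7) of PH. Only the oscillating part of $c_{eq}$, of r.m.s.\ value $c_{\rm rms}$, contributes to $f$. Summing the other terms and using the Cauchy-Schwarz inequality, we find
\begin{equation}
|J-J_2|\leq\frac{\bar Dc_{\rm rms}}{L}\,
\frac{d_{0+}+d_{0-}}{\sqrt{d_{0+}d_{0-}}}\,\frac{r^2}{1-r}.
\label{bound}
\end{equation}

We first examine driving by a single parameter, for which $d_\pm=\delta_\pm(c_{eq})$ along the cycle. {\it If $\delta_+'\geq0\geq\delta_-'$, then $J\geq0$ for every amplitude, waveform, frequency and slope.} By mirror symmetry, the opposite inequalities give $J\leq0$.

To see this, note that $c$ stays within the range of $c_{eq}$, by the maximum principle. Define $\mathcal L(c)=\ell+\delta_+(c)+\delta_-(c)$ and $h(x,c)=[x+\delta_+(c)]/\mathcal L(c)$. Then
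\[
\partial_ch=[\delta_+'(\ell-x+\delta_-)-\delta_-'(x+\delta_+)]/\mathcal L^2\geq0 .
\]
The quantity $h(x,c)\dot c$ is a total time derivative, so $\av{\int hc''dx}=0$. Integrating by parts, with $f_\pm=(u_\pm-c_{eq})/\delta_\pm(c_{eq})$, we obtain
\begin{align}
\frac J{\bar D}&=\Big\langle\int_0^\ell\partial_ch\;c'^2\,dx+I_+-I_-\Big\rangle,\nonumber\\
I_\pm&=\int_{c_{eq}}^{u_\pm}\left[\frac{\delta_\pm(u_\pm)}{\delta_\pm(c_{eq})\mathcal L(u_\pm)}-\frac1{\mathcal L(c)}\right]dc .
\label{sign}
\end{align}
Both $\delta_+$ and $\delta_+/\mathcal L=h(0,c)$ are nondecreasing. For $c_{eq}<c<u_+$ we therefore have
\[
\delta_+(u_+)/\mathcal L(u_+)\geq\delta_+(c)/\mathcal L(c)\geq\delta_+(c_{eq})/\mathcal L(c),
\]
and these inequalities are reversed for $u_+<c<c_{eq}$. In both cases $I_+\geq0$. Likewise $\delta_-$ and $\delta_-/\mathcal L=1-h(\ell,c)$ are nonincreasing, so $I_-\leq0$. This proves the rule. At fixed $d_+$, a parameter which changes $c_{eq}$ and $d_-$ monotonically can thus produce neither flux inversion nor slope selection.

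We now turn to stability, following the standard procedure for step trains \cite{bz,pimpinelli}. Set $\zeta=1$ and consider the terrace between steps $0$ and $1$. Its edges move into the terrace by $\eta=(1,-e^{i\phi})$, and their equilibrium concentrations change by $Ev$, with $v=(1,e^{i\phi})$. Let $\delta c$ be the perturbation of $c$, and let $u$ and $f$ refer to the unperturbed state. At the displaced edges the concentration changes by $\delta c+\eta f$. Since $c''=\dot c$, its normal derivative changes by $\partial_\perp\delta c+\eta\dot u$. Hence
\[
\delta c-d\,\partial_\perp\delta c=Ev-\eta(f-d\dot u),
\]
which is solved by Eq.~(\ref{series}). Step $0$ is fed by the $+$ edge of this terrace and by the $-$ edge of the previous one, which carries a factor $e^{-i\phi}$. The exact growth rate is thus $\sigma=\sigma_d+\sigma_c$, with driven and capillary parts
\begin{align}
\sigma_d&=\Omega\bar D\,v^\dagger\av{\delta f},\qquad
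\delta f=\eta\dot u+\M_q[\eta(f-d\dot u)],\nonumber\\
\sigma_c&=-\Omega\bar D\,v^\dagger\av{\M_qEv}.
\label{sigma}
\end{align}

The capillary part is never destabilizing. Indeed, write $\av{\M_qEv}=Tv$ with $T$ a real matrix. Each column of $T$ is $-\av f$ for the solution with source $E\geq0$ at one edge and no source at the other. This solution is nonnegative by the maximum principle. At the edge without source $f=u/d\geq0$, so the off-diagonal elements of $T$ are nonpositive. By mass balance, each column sums to $q^2\av{\int c\,dx}\geq0$. Therefore
\[
\re v^\dagger Tv=\sum_{ab}T_{ab}-(1-\cos\phi)(T_{+-}+T_{-+})\geq0 .
\]

The real part of $\sigma_d$ is an affine function of $\cos\phi$, and is fixed by its values at $\phi=0$ and $\pi$. For these two phases we define, with $p=q^2$,
\[
W_\phi(p)=v\cdot M(p)v,\qquad R_\phi(p)=M(p)v/W_\phi .
\]
By Eq.~(\ref{M}), $W_\phi>0$ except for $W_0\simeq\ell p$ at $p\to0$. The components of $R_\phi$ are continuous on $0\leq p\leq\infty$, never vanish, and are less than $1$ in modulus. Averaging the perturbed boundary condition at $E=0$ gives $\av{\delta f}=M(p)[Jv/\bar D-\av{\tilde d\,\delta f}]$. Thus
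\begin{align}
\re\sigma_d&=\Omega\Big[W_0a_0\cos^2\frac\phi2+W_\pi a_\pi\sin^2\frac\phi2\Big],\nonumber\\
a_\phi(p)&=J-\bar D\,R_\phi\cdot\av{\tilde d\,\delta f}.
\label{a}
\end{align}

A rigid translation has $\delta f=0$, so $a_0(0)=J$. At $q=0$ each terrace carries the flux that corresponds to its own width. This gives $\sigma_d=-4\Omega\,\partial_\ell J\sin^2(\phi/2)$, or $a_\pi(0)=-L\,\partial_\ell J$. The flux criterion for stability, $J<0$ and $\partial_\ell J>0$, thus states that $a_0$ and $a_\pi$ are negative at $q=0$. It does not control them elsewhere.

From now on $d_+$ is constant. The oscillating parts of $c_{eq}$ and $d_-$ are independent, and are $\epsilon$ times fixed trigonometric polynomials of zero mean. We write $s=s_-$, and $R_\phi$ now denotes the $-$ component. At first order, a harmonic $z=iw$ has $f=-\psi\hat c$, $u=U\hat c$ and $f-d\dot u=-B\hat c$, where $U=\mathbf 1-d_0\psi$ and $B=\psi+zd_0U$. Explicitly,
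\begin{align}
\Delta B_\pm={}&(1+zd_{0+}d_{0-})\ch+\lambda(d_{0+}+d_{0-})\sh\nonumber\\
&-1+zd_{0\pm}^2 .
\label{B}
\end{align}
Equations (\ref{sigma}) and (\ref{a}) then give, at order $\epsilon^2$,
\begin{align}
a_\phi=-\frac{\bar D}2\sum_w\re\Big\{s\Big[&\frac{\psi_-}L+R_\phi\,zU_-\eta_-\nonumber\\
&-R_\phi\,[M(z+p)(B\eta)]_-\Big]\Big\},
\label{a2}
\end{align}
where $\psi$, $U$ and $B$ are evaluated at $z=iw$.

The remainder in Eq.~(\ref{a2}) is $O(\epsilon^3)$ {\it uniformly in $q$}. Indeed, differentiating the boundary condition gives $\dot u=\dot c_{eq}\mathbf 1+\dot df+d\dot f$ and $\dot f=-\M_0(\dot c_{eq}\mathbf 1+\dot df)$. Hence $\delta f$ is built from the modulations by multiplications and by the operators $\M$. The expansion (\ref{series}) of these operators is uniform in $q$, and $R_\phi$ is bounded.

Consider one harmonic on terraces much wider than the diffusion layer. Then $M(z)$ is diagonal, with elements $F_\pm(z)=\sqrt z/(1+d_{0\pm}\sqrt z)$, and $B_\pm=\sqrt z$. Equation (\ref{a2}) becomes
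\begin{align}
a_\phi&=-\frac{\bar D}{2L}\re[sF_-(z)]-\bar D|R_\phi|\,Q(p),\nonumber\\
Q(p)&=\tfrac12\re\big\{s\sqrt z\,[F_-(z+p)-F_-(z)]\big\}.
\label{wide}
\end{align}
The corrections are uniform in $p$, and are bounded by a power of $w$ times $e^{-\ell\sqrt{w/2}}$. The first term is the flux. The second is the curvature effect anticipated above. With $\Lambda=\sqrt{z+p}$, we have
\[
\sqrt z\,[F_-(z+p)-F_-(z)]=
\frac{p\,\lambda/(\Lambda+\lambda)}{(1+d_{0-}\lambda)(1+d_{0-}\Lambda)},
\]
whose argument lies in $[-\pi/2,\pi/4]$. For real $s>0$ we thus have $Q\geq0$, while the flux tends to $-\bar Ds/(2Ld_{0-})$ as $w\to\infty$. For any $\ell$, a harmonic with $s>0$ and large enough $w$ therefore makes $a_0$ and $a_\pi$ strictly negative on $0\leq p\leq\infty$. We call it the {\it smoothing drive}.

A phase lag changes the situation. Take $d_-=d_{0-}+d_1\cos w\tau$ and $c_{eq}=c_0+c_1\sin w\tau$, so that $s=-ic_1d_1$ and $\omega=\bar Dw$. For $A=0$ and $\ell\to\infty$ at fixed $q$, we obtain at leading order
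\begin{equation}
\sigma=-\Omega\bar D\big\{\Gamma c_0\,p\,[F_+(p)+F_-(p)]+F_-(p)Q(p)\big\}.
\label{iso}
\end{equation}
At small $p$, $F_\pm\simeq q$ and $Q\simeq-c_1d_1p\,Y/[4(1+Y)^2]$, where $Y=d_{0-}\sqrt{2w}+d_{0-}^2w$. The steps therefore acquire a {\it negative effective stiffness}, and meander, if
\begin{equation}
\frac{c_1}{c_0}\,d_1>8\Gamma\,\frac{(1+Y)^2}{Y}.
\label{thr}
\end{equation}
The right-hand side has its minimum, $32\Gamma$, at $Y=1$.

By continuity the instability persists at large finite $\ell$. There the flux is $-\bar Dc_1d_1\im F_-(iw)/(2L)$, which is negative and increases with $\ell$. The flux criterion thus declares this surface stable. Only its longest waves are damped, and the unstable modes occupy a band detached from $q=0$.

The wavelength is explicit for slow kinetics, $d_{0-}^2w\gg1$, when the line tension term of Eq.~(\ref{iso}) is negligible at $p\sim w$. In this limit
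\[
\sigma=\frac{\Omega\bar Dc_1d_1}{2d_{0-}^3}\,\im(1-iq^2/w)^{-1/2}.
\]
With $\tan\theta=q^2/w$, the last factor is $\sqrt{\cos\theta}\,\sin(\theta/2)$, which is largest at $\theta=\pi/3$. The fastest mode has
\begin{equation}
\frac{2\pi}{q^*}=\frac{2\pi}{3^{1/4}}\sqrt{\frac{\bar D}{\omega}},\qquad
\sigma^*=\frac{\Omega\bar Dc_1d_1}{4\sqrt2\,d_{0-}^3}.
\label{lambda}
\end{equation}
Its wavelength is independent of the miscut and of the driving amplitude.

We now come to general waveforms, and no longer assume wide terraces. We use finitely many frequencies $w$, all rational in some fixed unit, so that the drive is periodic. Each coefficient $s$ is an arbitrary complex number. The second-order responses (\ref{J2}) and (\ref{a2}) then span real vector spaces of continuous functions. We use a duality argument familiar in control theory \cite{fattorini}. By the Hahn-Banach and Riesz theorems, a continuous function on a compact set is a uniform limit of responses if it is orthogonal to every finite signed measure that is orthogonal to all responses.

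Our first result concerns slopes. {\it Given a continuous function $J_*(m)$ on $0<m_1\leq m\leq m_2$ and a tolerance, there is a periodic modulation of $c_{eq}$ and $d_-$ whose flux, multiplied by a positive constant, equals $J_*$ within this tolerance.}

By Eq.~(\ref{bound}) it suffices to prove this for $J_2$, and then to take $\epsilon$ small. Suppose that a nonzero measure in the variable $\ell$ is orthogonal to all $J_2$. Absorbing the factor $1/L$ into it, we get a measure $\rho\neq0$ with $\int\psi_-\,d\rho(\ell)=0$ at all rational $w$. By analytic continuation this holds for all $\re\lambda>0$. With $X=e^{-\lambda\ell}$ and $r_\pm=(1-\lambda d_{0\pm})/(1+\lambda d_{0\pm})$, Eq.~(\ref{M}) gives
\begin{equation}
\frac{\psi_-}{F_-}=\frac{1-2X/(1+\lambda d_{0+})+r_+X^2}{1-r_+r_-X^2},
\label{psi}
\end{equation}
where $|r_\pm|\leq1$. The limit $\lambda\to+\infty$ yields $\int d\rho=0$. Let $\ell_*>0$ be the lowest point of the support of $\rho$. The next term of Eq.~(\ref{psi}) shows that
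\[
\Big|\int e^{-\lambda\ell}d\rho\Big|\leq C\,|1+\lambda d_{0+}|\,e^{-2\ell_*\re\lambda}
\]
throughout $\re\lambda\geq1/\ell_*$. Inverting this Laplace transform and pushing the contour to the right, we find that $\rho$ vanishes for $\ell<2\ell_*$. This contradicts the definition of $\ell_*$, and completes the proof.

A slope is selected where the flux turns from uphill to downhill as $m$ increases \cite{sp}. Any finite list of slopes can thus be selected, with any accuracy.

Our second result concerns wavelengths. {\it Fix $\ell$ and $d_{0\pm}$. Choose finitely many disjoint intervals of $q>0$, however narrow, and assign to each a phase, $0$ or $\pi$. There is a periodic modulation of $c_{eq}$ and $d_-$ with the following properties. Outside the intervals every mode decays, whatever $\phi$, except the rigid translation. Inside each interval the modes of the other phase decay. If $g$ and $A$ lie below a positive threshold, each interval contains growing modes of the assigned phase.}

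The proof uses the poles of $M$. Let $\chi_j$ and $\kappa_j=k_j^2$, with $j\geq1$, be the normalized eigenfunctions and the eigenvalues of $-\partial_x^2$ with $\chi=d_0\partial_\perp\chi$ at the edges. They are given by
\[
\chi_j\propto\cos(k_jx-\theta_+),\qquad k_j\ell=(j-1)\pi+\theta_++\theta_-,
\]
where $\theta_\pm=\arctan[1/(k_jd_{0\pm})]$. Expanding $c$ on this basis, we find
\begin{equation}
M(z)={\rm diag}(1/d_{0\pm})-\sum_j\frac{\gamma_j\gamma_j^T}{z+\kappa_j},
\label{poles}
\end{equation}
with $\gamma_j=(\chi_j(0)/d_{0+},\,\chi_j(\ell)/d_{0-})$. The components of $\gamma_j$ are nonzero, and have relative sign $(-1)^{j-1}$. Their moduli tend to $\sqrt{2/\ell}/d_{0\pm}$. The gaps $\kappa_{j+1}-\kappa_j$ tend to infinity.

Let $(\rho_0,\rho_\pi)$ be a pair of measures on $0\leq p\leq\infty$, orthogonal to all pairs $(a_0,a_\pi)$ of the form (\ref{a2}). Set $d\mu_\phi=R_\phi\,d\rho_\phi$. The functions $\Delta\psi$, $\Delta U$ and $\Delta B$ are entire in $z$. Multiplying the orthogonality condition by $\Delta$, we see that
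\[
\sum_{\phi=0,\pi}\int[M(z+p)(\Delta B\eta)]_-\,d\mu_\phi(p)
\]
agrees with an entire function at all rational $w$. By analytic continuation, it does so everywhere off the negative real axis. It has therefore no discontinuity across this axis. Inserting Eq.~(\ref{poles}) and using the Stieltjes inversion formula, we obtain an identity between measures in the real variable $\xi=-z$:
\begin{equation}
\sum_j\sum_{\phi=0,\pi}\gamma_{j-}\,\beta_{j\phi}(-\xi)\,d\mu_\phi(\xi-\kappa_j)=0 .
\label{jump}
\end{equation}
Here $\beta_{j\phi}(z)=\gamma_j\cdot(\Delta B\eta)$ is entire. The measures $\mu_\phi$ are restricted to finite $p$, and extended by zero to $p<0$.

We first eliminate $\mu_\pi$. Restrict Eq.~(\ref{jump}) to $\xi=\kappa_N+p$ with $0\leq p\leq P$, divide by $-\xi$, and let $N\to\infty$ through odd values. Then $\cos(\ell\sqrt\xi)\to1$, and Eq.~(\ref{B}) gives $\Delta B_\pm/z\to d_{0\pm}(d_{0+}+d_{0-})$ uniformly in $p$. The coefficient of the term $j=N$ tends to
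\[
\frac{2(d_{0+}+d_{0-})}{\ell\,d_{0-}}\,(\eta_++\eta_-),
\]
which vanishes for $\phi=0$ but not for $\phi=\pi$.

The terms $j>N$ are absent once $\kappa_{N+1}-\kappa_N>P$. The terms $j<N$ have uniformly bounded coefficients, and involve $\mu_\phi$ on the intervals $\kappa_N-\kappa_j+[0,P]$. These intervals cover any point a bounded number of times, and all lie beyond $\kappa_N-\kappa_{N-1}\to\infty$. Since $\mu_\phi$ is finite, the total variation of these terms tends to zero. Hence $\mu_\pi=0$ on $[0,P]$, for every $P$.

We next locate $\mu_0$. The function $\beta_{20}=\Delta(\gamma_{2+}B_+-\gamma_{2-}B_-)$ is not identically zero, because $\gamma_{2+}\gamma_{2-}<0$ and $B_\pm>0$ at large positive $z$. Let $j_0\leq2$ be the first index for which $\beta_{j0}\not\equiv0$. Take the zeros $p\geq0$ of $\beta_{j_00}(-p-\kappa_{j_0})$, and add to them all finite sums of the shifts $\kappa_j-\kappa_{j_0}$, $j>j_0$, including the empty sum. The resulting set $Z$ has finitely many points in any bounded interval, and does not depend on the measures.

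Equation (\ref{jump}) expresses $\beta_{j_00}(-p-\kappa_{j_0})\,d\mu_0(p)$ in terms of $\mu_0$ at the points $p-(\kappa_j-\kappa_{j_0})$, $j>j_0$. If $\mu_0$ is carried by $Z$ below some $p_*$, it is therefore carried by $Z$ below $p_*+\kappa_{j_0+1}-\kappa_{j_0}$. By induction from $p_*=0$, it is carried by $Z$ at all finite $p$. Since $R_\phi$ never vanishes, $\rho_0$ is carried by $Z\cup\{\infty\}$ and $\rho_\pi$ by $\{\infty\}$. Consequently, {\it any pair of continuous functions $(a_0,a_\pi)$ vanishing at infinity, with $a_0=0$ on $Z$, is a uniform limit of second-order responses.}

To finish, choose in each interval a continuous bump of height $1$ whose support avoids $Z$, and place it in the component of the assigned phase. Scale the smoothing drive so that its responses lie between $-1/2$ and $-\alpha$, with $\alpha>0$. Add to it a drive which reproduces the bumps within $\alpha/2$. The total $a_\phi$ is at most $-\alpha/2$ away from the bumps of phase $\phi$, and at least $1/4$ at their tops.

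These signs hold for the exact $a_\phi$ at small enough $\epsilon$, because the remainder is uniform in $q$. Equation (\ref{a}) and $\re\sigma_c\leq0$ then give all the stability statements. Finally, $\sigma_c$ is linear in $g$ and $A$. It cannot cancel the growth at the tops of the bumps if $g$ and $A$ are small enough. This completes the proof.

Let us discuss what these results imply for experiments. For Ag(111) in an electrolyte, the calculations of Refs.~\cite{ph,he} indicate that raising the potential from that of zero charge by $0.85$~V lowers $c_{eq}$ and raises the ES barrier. If both changes are monotonic and $d_+$ is fixed, Eq.~(\ref{sign}) shows that no potential waveform in this range can give a downhill flux.

A second control, such as temperature, removes this restriction if it allows $c_{eq}$ and $d_-$ to be varied independently. The simplest test is then two sinusoids in quadrature. Condition (\ref{thr}) calls for an ES length much larger than the capillary length, and Eq.~(\ref{lambda}) predicts a wavelength proportional to $\omega^{-1/2}$.

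Prescribing slopes or wavelengths does not require arbitrarily fast driving. The analytic continuations need only the rational frequencies of some interval, which can be chosen within the domain of validity of the step model. Only the smoothing drive requires a diffusion layer thin compared with $\ell$.

In conclusion, we have obtained the flux and the full linear spectrum of a driven vicinal surface at any amplitude. With one monotonic control of $c_{eq}$ and $d_-$, the direction of the flux is fixed. With two controls, the flux no longer decides stability, and both the selected slopes and the unstable wavelengths can be prescribed.

Our two constructions prove existence, and do not optimize the rate of patterning. We have not estimated how small $g$ and $A$ must be for a band of given width. The nonlinear evolution of the selected modes remains to be studied. So does nucleation, which must be included before the flux can be prescribed down to zero slope.

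\end{document}
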